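\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MO}{\mathcal{MO}}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sD}{\mathscr{D}}
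\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Operator-valued Hardy and BMO spaces: a short proof]{A Short Proof of the Duality and Interpolation Theorems for Operator-Valued Hardy Spaces on Spaces of Homogeneous Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a semifinite von Neumann algebra and let $\X$ be a space of homogeneous type which carries a Calder\'on reproducing formula. Fan, Hong and Wang proved that the $\M$-valued Hardy spaces on $\X$ satisfy $H_1$--$BMO$ duality, have an atomic decomposition, agree with the $L_pMO$ spaces for $p>2$ and, in their mixed form, with the $L_p$ spaces for $1<p<\infty$, and interpolate with $BMO$. We give a short proof of all these results in the same generality. Two Hilbert--Schmidt bounds replace the kernel computations. A single factorization on a dyadic tree then gives Fefferman's inequality and the interpolation identities at both endpoints.
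\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The duality between $H_1$ and $BMO$ is due to Fefferman and Stein \cite{FS}. Coifman and Weiss \cite{CW} carried its atomic form to spaces of homogeneous type, and Coifman, Meyer and Stein \cite{CMS} showed how to derive the Euclidean theory from tent spaces.

In the non-commutative setting, the corresponding martingale results were obtained by Pisier and Xu \cite{PX} and by Junge and Xu \cite{JX}. Mei \cite{Mei} then developed Hardy spaces of operator-valued functions on $\mathbb R^n$, and Xia, Xiong and Xu \cite{XXX} replaced his Poisson kernel by general test functions. Hong and Yin \cite{HY} found a simpler route to Mei's results on $\mathbb R$. Their method uses the orthogonality of a wavelet basis, and a separate argument identifies their spaces with those defined by the area function.

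Fan, Hong and Wang \cite{FHW} extended the theory to spaces of homogeneous type, without a reverse doubling condition. Their proof treats $p=1$ and $1<p<2$ in turn, using three auxiliary truncated square functions. It has separate kernel computations for Carleson measures, for the synthesis operator and for atoms. It also relies on Hilbert-valued $H_1$--$BMO$ duality, on the duality theory of martingale Hardy spaces, and on a Hilbert module embedding into the interpolation scale $L_p(\ell_\infty^c)$. The purpose of this paper is to prove their two main theorems by a shorter argument which needs none of these.

\subsection{Organization and main results}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\N=L_\infty(\X)\overline\otimes\M$ carry the trace $\Tr=\int\otimes\,\tau$. The superscripts $c$, $r$, $cr$ indicate column, row and mixture spaces. We omit $(\X,\M)$ from their names.

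In Section \ref{s2}, we give the definitions and state the martingale inequalities that we quote.

In Section \ref{s3}, we prove the estimates on which the rest of the paper depends. They are a Carleson measure theorem, a factorization, and a bound for an averaging projection.

In Sections \ref{s4} and \ref{s5}, we deduce the duality between $\HH_p$ and $L_{p'}\MO$ for $1\le p<2$, and from it the atomic decomposition.

In Sections \ref{s6} and \ref{s7}, we identify $\HH_p$ with $L_p\MO$ and $\HH_p^{cr}$ with $L_p(\N)$.

In Section \ref{s8}, we use the factorization a second time to obtain the interpolation theorem.

The results are Theorems 1.1 and 1.2 of \cite{FHW}. They hold under Assumption \ref{ass}, and all identities are with equivalent norms. We write $[\cdot,\cdot]_\theta$ and $[\cdot,\cdot]_{\theta,p}$ for the complex and real interpolation methods.

\begin{theorem}\label{main}
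For $\dagger\in\{c,r,cr\}$, the following hold.
\begin{enumerate}
\item $(\HH_1^\dagger)^*\simeq\BMO^\dagger$.
\item $\HH_1^\dagger=\HH_1^{\dagger,\mathrm{at}}$.
\item $(\HH_p^\dagger)^*\simeq\HH_{p'}^\dagger$ for $1<p<\infty$.
\item $\HH_p^\dagger=L_p\MO^\dagger$ for $2<p<\infty$.
\item $\HH_p^{cr}=L_p(\N)$ for $1<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
For $\dagger\in\{c,r,cr\}$ and $1\le q<p<\infty$, the following hold.
\begin{enumerate}
\item $[\BMO^\dagger,\HH_q^\dagger]_{q/p}=[\BMO^\dagger,\HH_q^\dagger]_{q/p,\,p}=\HH_p^\dagger$.
\item $[\mathcal X,\mathcal Y]_{1/p}=[\mathcal X,\mathcal Y]_{1/p,\,p}=L_p(\N)$ for $\mathcal X\in\{\BMO^{cr},L_\infty(\N)\}$ and $\mathcal Y\in\{\HH_1^{cr},L_1(\N)\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The simplification has two sources. First, the kernel estimates are stated as norm bounds for operators between scalar $L_2$ spaces. Such bounds become operator inequalities automatically, and they serve all $2<p\le\infty$ at once. Second, we change the weight in the usual proof of Fefferman's inequality to a complex power of one adapted square function. The same computation then gives the dualities and both endpoint interpolation identities.

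(2) Apart from basic facts on non-commutative $L_p$ spaces and interpolation, we quote four results: the existence of dyadic cubes, the non-commutative Doob inequality, one half of the non-commutative Burkholder--Gundy inequality, and Wolff's theorem. We use no result of \cite{FHW} and no theorem on Hardy or tent spaces of functions.

(3) Several ideas come from earlier work. The maps $\Phi$ and $\Psi$ follow \cite{Mei,FHW}, the passage through the upper half-space follows \cite{CMS}, and the projection $JJ^*$ follows \cite{HTV}. The weighted Cauchy--Schwarz argument in Proposition \ref{fact} is that of \cite{PX,JX}; its dyadic form in \cite{HY} is the closest to ours. Powers of adapted weights were used for martingales in \cite{BCPY}, for interpolation, and in \cite{CRX}, for factorization. The treatment of columns which are not functions, and the use of decaying test functions, are close to \cite{CR}. Wolff's theorem is applied as in \cite{Mus,HY,FHW}.
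\end{remark}

\subsection{Notation}

We write $A\ls B$ if $A\le CB$, for numbers or for positive operators, and $A\sim B$ if $A\ls B\ls A$. Constants may depend on the exponents, on $\X$ and on the kernel, but not on $\M$. The conjugate exponent of $p$ is $p'$, and $f_E$ is the mean of $f$ over $E$. All pairings have the form $\ip fg=\int\tau(fg^*)$.

For a ball $B=B(x_B,r_B)$ we put $B_j=2^jB$, $\widehat B=B\times(0,r_B]$, $P_Bf=\chi_B(f-f_B)$, and
\[
U_0=B,\quad \widehat U_0=\widehat B,\qquad U_j=B_j\setminus B_{j-1},\quad \widehat U_j=\widehat{B_j}\setminus\widehat{B_{j-1}}\quad(j\ge1).
\]
We fix one ball $O$ of radius $1$ and put $K_n=O_n\times[2^{-n},2^n]$.

\section{Preliminaries}\label{s2}

\subsection{Space of homogeneous type}

Throughout, $d$ is a quasi-metric on $\X$ with triangle constant $A_d$, and $\mu$ is a doubling Borel measure with $\mu(\X)=\infty$. Balls are measurable and have finite positive measure. Put
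\[
V_t(x)=\mu(B(x,t)),\quad \X^+=\X\times(0,\infty),\quad d\nu=d\mu(y)\frac{dt}t,\quad \Gamma_x=\{(y,t):d(x,y)<t\}.
\]

\begin{lemma}[{\cite[Theorems 2.2 and 4.1]{HK}}]\label{cubes}
There are $\delta\in(0,1)$, $c,C>0$ and finitely many systems $(\Q_k)_{k\in\mathbb Z}$ of countable Borel partitions of $\X$ with the following properties. In each system $\Q_{k+1}$ refines $\Q_k$, and each cube $Q\in\Q_k$ satisfies $B(z_Q,c\delta^k)\subset Q\subset B(z_Q,C\delta^k)$ for some $z_Q$. Every ball $B$ lies in a cube $Q$ of one of the systems with $\mu(Q)\le C\mu(B)$.
\end{lemma}

We fix one system, regard each cube together with its generation $k$, and write $\E_k$ for the conditional expectation given by $\Q_k$. Choose $\kappa$ with $\operatorname{diam}Q<\kappa\delta^k$ for all $Q\in\Q_k$. For such $Q$ put
\[
I_k=(\kappa\delta^k,\kappa\delta^{k-1}],\qquad W_Q=Q\times I_k,\qquad B_Q=B(z_Q,\kappa\delta^{k-1}).
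\]
The boxes $W_Q$ partition $\X^+$, and each $K_n$ meets finitely many of them. The boxes of $Q$ and of its descendants lie in $\widehat{B_Q}$. Moreover,
\begin{equation}\label{box}
W_Q\subset\Gamma_x\ \text{ for }x\in Q,\qquad V_t(y)\sim\mu(Q)\sim\mu(B_Q)\ \text{ for }(y,t)\in W_Q.
\end{equation}

\subsection{Non-commutative $L_p$ space}

Let $S_\M$ be the ideal of elements of $\M$ whose support has finite trace. For a semifinite algebra $\mathcal A$ and a Hilbert space $H$, the column space $L_p(\mathcal A;H^c)$ is the first column of $L_p(\mathcal A\overline\otimes B(H))$; see \cite[Chapter 2]{JLX}. We write $|h|^2=h^*h\in L_{p/2}(\mathcal A)$. The first column is complemented, so these spaces have the same duality and interpolation properties as $L_p$ spaces. Every bounded operator $T$ between Hilbert spaces acts on columns, and for $\lambda_j\ge0$,
\begin{equation}\label{col}
|Th|^2\le\|T\|^2|h|^2,\qquad \Big|\sum_j\lambda_jh_j\Big|^2\le\Big(\sum_j\lambda_j\Big)\sum_j\lambda_j|h_j|^2.
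\end{equation}

For $g\in L_p(\M;L_2^c(\Omega))$, the symbol $\int_E|g|^2$ means $|\chi_Eg|^2$. If $p>2$, such a column need not be a function \cite{CR}. It is determined by its \emph{coordinates} $\tau(m^*g)\in L_2(\Omega)$, $m\in S_\M$, and linear identities can be checked on these. A \emph{local $p$-column} on $\X$, or on $\X^+$, is a compatible family of such columns on the sets $B$, or on the sets $\widehat B$.

The following maximal inequality is due to Mei \cite{Mei} on $\mathbb R^n$ and to Hong, Liao and Wang \cite{HLW} on doubling spaces.

\begin{lemma}\label{max}
Let $1<q\le\infty$ and $0\le w\in L_q(\N)$. There is $w^\sharp$ with $\|w^\sharp\|_q\ls\|w\|_q$ and $\chi_Bw_B\le w^\sharp$ for all balls $B$.
\end{lemma}

\begin{proof}
For each system in Lemma \ref{cubes}, Doob's inequality \cite{J} provides $a$ with $\|a\|_q\ls\|w\|_q$ and $\E_kw\le a$ for all $k$. Take a constant multiple of the sum of these majorants.
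\end{proof}

We need the Burkholder--Gundy inequality only in Section \ref{s7}.

\begin{lemma}[\cite{PX,Ran}]\label{BG}
For $2\le p<\infty$, every finite martingale difference sequence in $L_p(\N)$ satisfies
\[
\Big\|\sum d_k\Big\|_p\ls\Big\|\Big(\sum d_k^*d_k\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum d_kd_k^*\Big)^{1/2}\Big\|_p.
\]
\end{lemma}

\subsection{Non-commutative $H_p$ and $BMO$ spaces}

\begin{assumption}\label{ass}
There is a measurable scalar kernel $\D_t(y,z)$ such that
\[
\D f(y,t)=\int_\X\D_t(y,z)f(z)\,d\mu(z)
\]
defines an isometry $\D:L_2(\X)\to L_2(\X^+,\nu)$. For some $\epsilon>0$, and with $\rho=t+d(y,z)$, it satisfies
\begin{align}
|\D_t(y,z)|&\ls(t/\rho)^\epsilon\,V_\rho(y)^{-1},\label{size}\\
|\D_t(y,z)-\D_t(y,z')|&\ls(d(z,z')/\rho)^\epsilon(t/\rho)^\epsilon\,V_\rho(y)^{-1}\quad\text{if }d(z,z')\le\rho/2,\label{smooth}
\end{align}
and $\int_\X\D_t(y,z)\,d\mu(z)=0$.
\end{assumption}

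The hypotheses of \cite[Section 2.3]{FHW} imply this with $\epsilon=\min(\epsilon_1,\epsilon_2)$. In particular, their formula $\int_0^\infty\D_t^2\,dt/t=\mathrm{id}$, with $\D_t$ self-adjoint, says that $\D$ is an isometry.

Put $\LL_p=L_p(\N;L_2^c(\X^+))$. Define an isometry $J:L_2(\X^+)\to L_2(\X\times\X^+)$ and its adjoint by
\[
JF(x,y,t)=\frac{\chi_{\Gamma_x}(y,t)F(y,t)}{V_t(y)^{1/2}},\qquad J^*h(y,t)=\frac1{V_t(y)^{1/2}}\int_{B(y,t)}h(x,y,t)\,d\mu(x).
\]
Let $\Phi=J\D$ and $\Psi=\D^*J^*$. Then $|\Phi f|$ is the column Lusin area function of $f$. In \cite{FHW} it is normalized by $V_t(x)$, which is comparable to $V_t(y)$ on $\Gamma_x$.

\begin{definition}
For $1\le p<\infty$, the space $\HH_p^c$ is the completion of the $S_\M$-valued simple functions for which $\|f\|_{\HH_p^c}=\|\Phi f\|_{\LL_p}$ is finite.
\end{definition}

Thus $\Phi$ embeds $\HH_p^c$ isometrically in $\LL_p$, and $\HH_2^c=L_2(\N)$.

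\begin{definition}
Let $2<p\le\infty$. For local $p$-columns $g$ on $\X$ and $G$ on $\X^+$, put
\[
\osc_B(g)=\frac1{\mu(B)}\int_B|g-g_B|^2\,d\mu,\qquad \car_B(G)=\frac1{\mu(B)}\int_{\widehat B}|G|^2\,d\nu.
\]
The spaces $L_p\MO^c$ (taken modulo constants) and $\CC_p$ are defined by the norms
\begin{align*}
\|g\|_{L_p\MO^c}^2&=\inf\{\|a\|_{L_{p/2}(\N)}:\ \chi_B\osc_B(g)\le a\text{ for all balls }B\},\\
\|G\|_{\CC_p}^2&=\inf\{\|a\|_{L_{p/2}(\N)}:\ \chi_B\car_B(G)\le a\text{ for all balls }B\}.
\end{align*}
We call such an $a$ a \emph{majorant}. We put $\BMO^c=L_\infty\MO^c$, and by convention $L_2\MO^c=L_2(\N)$ and $\CC_2=L_2(\X^+;L_2(\M))$.
\end{definition}

This agrees with the definition by $\|\sup^+\cdot\|_{p/2}$ in \cite{FHW}. Indeed, for a positive sequence that norm is the infimum of the norms of its majorants, and weak compactness gives one majorant for the whole family of balls.

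The row spaces are the column spaces of the opposite algebra, so each column statement below has a row version. We put $L_p\MO^{cr}=L_p\MO^c\cap L_p\MO^r$. We put $\HH_p^{cr}=\HH_p^c+\HH_p^r$ for $p<2$ and $\HH_p^{cr}=\HH_p^c\cap\HH_p^r$ for $p\ge2$.

Since $\osc_B(g)\le(|g|^2)_B$, Lemma \ref{max} gives
\begin{equation}\label{LpMO}
\|g\|_{L_p\MO^c}\ls\|g\|_{L_p(\N)},\qquad 2\le p\le\infty.
\end{equation}
Telescoping the means and using \eqref{col} gives
\begin{equation}\label{tele}
\frac1{\mu(B_j)}\int_{B_j}|g-g_B|^2\,d\mu\ls(j+1)\sum_{i\le j}\osc_{B_i}(g).
\end{equation}
For $p>2$ we have $\|\osc_{B_i}(g)\|_{p/2}\le\mu(B)^{-2/p}\|g\|_{L_p\MO^c}^2$. Hence each coordinate $\gamma=\tau(m^*g)$ satisfies
\begin{equation}\label{growth}
\Big(\frac1{\mu(B_j)}\int_{B_j}|\gamma-\gamma_B|^2\,d\mu\Big)^{1/2}\ls(j+1)\mu(B)^{-1/p}\|m\|_{p'}\|g\|_{L_p\MO^c}.
\end{equation}

We use two classes of test functions on $\X$. Let $\sS$ consist of the $S_\M$-valued simple functions with bounded support and integral zero. It is dense in $L_p(\N)$ for $1<p<\infty$, because $\mu(\X)=\infty$. Let $\sD\supset\sS$ be the span of the functions $\psi\otimes m$ with $m\in S_\M$, $\int\psi=0$ and
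\[
\|\psi\|_*=\sum_{j\ge0}(j+1)\mu(O_j)\|\psi\|_{L_\infty(U_j(O))}<\infty.
\]
Such a $\psi$ belongs to $L_1\cap L_\infty$. It is a $\|\cdot\|_*$-limit of simple functions with bounded support and integral zero: truncate, approximate uniformly, and correct the mean on $O$. By \eqref{growth}, or trivially if $p=2$,
\begin{equation}\label{pair}
|\ip{\psi\otimes m}g|\ls\|\psi\|_*\|m\|_{p'}\|g\|_{L_p\MO^c},\qquad 2\le p\le\infty.
\end{equation}
The duality pairings in Theorem \ref{main} are the continuous extensions of the integral $\ip fg$, $f\in\sS$.

The corresponding classes on $\X^+$ and $\X\times\X^+$ are the algebraic tensor products
\[
\sT=\bigcup_nL_2(K_n)\otimes S_\M,\qquad \sU=\bigcup_nL_\infty(O_n;L_2(K_n))\otimes S_\M.
\]
The class $\sU$ is dense in $\LL_p$ for $p<\infty$ and separates the points of every $\LL_p$. Clearly $J\sT\subset\sU$ and $J^*\sU\subset\sT$. By \eqref{size},
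\begin{equation}\label{decay}
\sup_{(y,t)\in K_n}|\D_t(y,z)|\le C_n2^{-j\epsilon}\mu(O_j)^{-1},\qquad z\in U_j(O).
\end{equation}
Together with the cancellation of the kernel, this shows that $\D^*\sT\subset\sD$. Hence $\Psi\sU\subset\sD$.

\section{Carleson measures and factorization}\label{s3}

We first show that $L_p\MO^c$ is a retract of $\CC_p$.

\begin{theorem}\label{carl}
For $2\le p\le\infty$, the maps
\[
\D:L_p\MO^c\to\CC_p,\qquad \D^*:\CC_p\to L_p\MO^c,\qquad J^*:\LL_p\to\CC_p
\]
are bounded. For $f\in\sS$, $F\in\sT$, $g\in L_p\MO^c$ and $G\in\CC_p$,
\begin{equation}\label{adj}
\ip f{\D^*G}=\ip{\D f}G,\qquad \ip{\D^*F}g=\ip F{\D g},\qquad \ip fg=\ip{\D f}{\D g}.
\end{equation}
In particular, $\D^*\D g=g$.
\end{theorem}

The proof rests on the following scalar estimate.

\begin{lemma}\label{HS}
For every ball $B$ and every $j\ge0$, the norms of the following operators from $L_2(\X)$ to $L_2(\X^+)$ satisfy
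\[
\|\chi_{\widehat B}\D\chi_{U_j}\|+\|\chi_{\widehat U_j}\D P_B\|\ls2^{-j\epsilon}\Big(\frac{\mu(B)}{\mu(B_j)}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\D$ is an isometry and $\mu$ is doubling, we may assume that $j$ is large in terms of $A_d$. If $(y,t)\in\widehat B$ and $z\in U_j$, then $\rho=t+d(y,z)\sim2^jr_B$ and $V_\rho(y)\sim\mu(B_j)$. The same is true if $(y,t)\in\widehat U_j$ and $z=x_B$. Functions in the range of $P_B$ have integral zero, so in the second operator we may use the kernel $\D_t(y,z)-\D_t(y,x_B)$. By \eqref{size} and \eqref{smooth}, the two kernels are bounded by constant multiples of
\[
\frac{2^{-j\epsilon}}{\mu(B_j)}\Big(\frac t{r_B}\Big)^\epsilon\ \text{ on }\widehat B\times U_j,\qquad\frac{2^{-j\epsilon}}{\mu(B_j)}\Big(\frac t{2^jr_B}\Big)^\epsilon\ \text{ on }\widehat U_j\times B.
\]
Squaring and integrating gives the stated bound for the Hilbert--Schmidt norms.
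\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
The case $p=2$ is clear, so let $p>2$. Define
\[
\chi_{\widehat B}\D g=\sum_j\chi_{\widehat B}\D\chi_{U_j}(g-g_B),\qquad P_B\D^*G=\sum_jP_B\D^*\chi_{\widehat U_j}G.
\]
By Lemma \ref{HS}, \eqref{col} and \eqref{tele}, both series converge in column norm, and
\[
\car_B(\D g)\ls\sum_j2^{-j\epsilon/2}\osc_{B_j}(g),\qquad \osc_B(\D^*G)\ls\sum_j2^{-j\epsilon}\car_{B_j}(G).
\]
On coordinates, the first series is the absolutely convergent integral against $\D_t(y,z)$. The second is characterized by the first identity in \eqref{adj}, whose right side converges absolutely by Lemma \ref{HS}. So the definitions are consistent as $B$ varies. Since $B\subset B_j$, a majorant for $g$ is, up to a constant, a majorant for $\D g$. The same holds for $G$ and $\D^*G$.

On $\widehat B$ we have $J^*h=J^*(\chi_{\lambda B}h)$, where $\lambda=2A_d$. As $J^*$ is a contraction on $L_2$, \eqref{col} gives $\car_B(J^*h)\ls(|h|^2)_{\lambda B}$. Lemma \ref{max} now shows that $J^*$ is bounded.

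The second identity in \eqref{adj} follows from Fubini's theorem, \eqref{growth} and \eqref{decay}. For the third, it suffices to pair a scalar $\varphi=P_B\varphi$ with a coordinate $\gamma$ of $g$, and we may assume $\gamma_B=0$. The identity holds for $\gamma\chi_{B_n}\in L_2$. By \eqref{growth}, the quadratic mean of $\gamma^n=\gamma\chi_{\X\setminus B_n}$ over $B_i$ is $O(i+1)$, and it vanishes for $i\le n$. Apply the second bound of Lemma \ref{HS} to $B$ and the first to each $B_j$. With constants independent of $n$, we get
\[
|\ip{\D\varphi}{\D\gamma^n}|\ls\sum_{j\ge0}2^{-j\epsilon}\car_{B_j}(\D\gamma^n)^{1/2}\ls\sum_{j\ge0}2^{-j\epsilon}\sum_{i\ge j,\ i>n}2^{-(i-j)\epsilon}(i+1).
\]
The right side tends to $0$ as $n\to\infty$, which finishes the proof.
\end{proof}

The next proposition is the main non-commutative step.

\begin{proposition}\label{fact}
Let $1\le p\le2$ and $F\in\sT$. There is a family $(F_z)_{z\in\mathbb C}$ in $\sT$ with $F_{1/p}=F$ and
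\begin{equation}\label{family}
|\ip{F_z}G|\ls\|JF\|_{\LL_p}\|G\|_{\CC_{s'}}\qquad\text{whenever }\operatorname{Re}z=1/s,\ 1\le s\le2.
\end{equation}
It is a finite sum $F_z=\sum_i\varphi_i\otimes m_i(z)$, where the $m_i$ are entire, bounded on vertical strips, and take values in $e\M e$ for a projection $e$ of finite trace. In particular,
\begin{equation}\label{feff}
|\ip FG|\ls\|JF\|_{\LL_p}\|G\|_{\CC_{p'}}.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\|JF\|_{\LL_p}=1$ and choose $e$ with $F=eFe$ and $\tau(e)<\infty$. Choose $k_0\le k_1$ and a finite union $E$ of cubes of $\Q_{k_0}$ such that $F$ vanishes outside the boxes $W_Q$ with $Q\subset E$ and $Q\in\Q_k$, $k_0\le k\le k_1$. Only these finitely many cubes occur below. For $\eta>0$ put
\[
\sigma_{k_0-1}=\eta\chi_Ee,\qquad \sigma_k=\sigma_{k-1}+\sum_{Q\in\Q_k}\frac{\chi_Q}{\mu(Q)}\int_{W_Q}|F|^2\,d\nu,\qquad\sigma=\sigma_{k_1}.
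\]
This is an increasing sequence of invertible elements of $L_\infty(E)\overline\otimes e\M e$, and $\sigma_k$ has a constant value $\sigma_Q$ on each $Q\in\Q_k$. By \eqref{box}, $\sigma\ls\eta\chi_Ee+|JF|^2$. We can therefore fix $\eta$ so small that $\Tr(\sigma^{p/2})\ls1$. Define
\[
F_z=F\sigma_Q^{(pz-1)/2}\quad\text{on }W_Q.
\]

Let $\operatorname{Re}z=1/s$ and $\alpha=p(1/s-1/2)\in[0,1]$. On $W_Q$, the function $F_z$ is the product of $F\sigma_Q^{p/4-1/2}$, a unitary of $e\M e$, and $\sigma_Q^{\alpha/2}$. The Cauchy--Schwarz inequality gives $|\ip{F_z}G|^2\le\mathrm I\times\mathrm{II}$, where
\[
\mathrm I=\sum_Q\tau\Big(\sigma_Q^{p/2-1}\int_{W_Q}|F|^2\,d\nu\Big),\qquad \mathrm{II}=\sum_Q\tau\Big(\sigma_Q^\alpha\int_{W_Q}|G|^2\,d\nu\Big).
\]

For the term $\mathrm I$, the concavity of $x\mapsto\Tr(x^{p/2})$ yields
\[
\mathrm I=\sum_k\Tr\big(\sigma_k^{p/2-1}(\sigma_k-\sigma_{k-1})\big)\le\frac2p\sum_k\Tr\big(\sigma_k^{p/2}-\sigma_{k-1}^{p/2}\big)\ls1.
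\]

For the term $\mathrm{II}$, if $s=2$ then $\alpha=0$ and $\mathrm{II}\le\|G\|_{\CC_2}^2$. If $s<2$, let $a$ be a majorant for $G$. Put $v_R=\sigma_R^\alpha$ for $R\in\Q_{k_0}$, and $v_R=\sigma_R^\alpha-\sigma_{R'}^\alpha$ for the other cubes, where $R'$ is the parent of $R$. The function $x^\alpha$ is operator monotone, so $v_R\ge0$. Also $\sigma_Q^\alpha$ is the sum of the $v_R$ over $Q$ and its ancestors. Interchanging the two sums, we obtain
\[
\mathrm{II}\le\sum_R\tau\Big(v_R\int_{\widehat{B_R}}|G|^2\,d\nu\Big)\ls\sum_R\Tr(\chi_Rv_Ra)=\Tr(\sigma^\alpha a).
\]
Since $\alpha\cdot(s'/2)'=p/2$, H\"older's inequality bounds the last term by a constant times $\|a\|_{s'/2}$. This proves \eqref{family}, and \eqref{feff} is the case $z=1/p$.
\end{proof}

The last estimate concerns the averaging projection $JJ^*$.

\begin{lemma}\label{proj}
For $1<p<\infty$ and $h\in\sU$, we have $\|JJ^*h\|_{\LL_p}\ls\|h\|_{\LL_p}$.
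\end{lemma}

\begin{proof}
The map $JJ^*$ is self-adjoint and preserves $\sU$, so we may assume $p\ge2$. For fixed $(y,t)$, the function $JJ^*h(\cdot,y,t)$ is $\chi_B$ times the mean of $h(\cdot,y,t)$ over $B=B(y,t)$. If $0\le w\in L_{(p/2)'}(\N)$, then the operator convexity of $|\cdot|^2$ and Lemma \ref{max} give
\begin{align*}
\Tr(w|JJ^*h|^2)&\le\int_{\X^+}\int_{B(y,t)}\tau\big(w_{B(y,t)}|h(x,y,t)|^2\big)\,d\mu(x)\,d\nu\\
&\le\Tr(w^\sharp|h|^2)\ls\|w\|_{(p/2)'}\|h\|_{\LL_p}^2.\qedhere
\end{align*}
\end{proof}

\section{Duality between $H_1$ and $BMO$}\label{s4}

We prove Theorem \ref{main} (1) together with its analogue for $1<p<2$.

\begin{theorem}\label{dual}
For $1\le p<2$ and $\dagger\in\{c,r\}$, we have $(\HH_p^\dagger)^*\simeq L_{p'}\MO^\dagger$. Moreover, $(\HH_1^{cr})^*\simeq\BMO^{cr}$.
\end{theorem}

\begin{lemma}\label{dense}
Let $1\le p\le2$.
\begin{enumerate}
\item[(i)] For $F\in\sT$, $\|\Phi\D^*F\|_{\LL_p}\ls\sup\{|\ip FG|:\|G\|_{\CC_{p'}}\le1\}\ls\|JF\|_{\LL_p}$.
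\item[(ii)] $\sD\subset\HH_p^c$, and $\sS$ is dense in $\HH_p^c$.
\item[(iii)] For $f\in\sS$, $|\ip fg|\ls\|f\|_{\HH_p^c}\|g\|_{L_{p'}\MO^c}$.
\item[(iv)] $\HH_p^c$ embeds boundedly and injectively in $L_p(\N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in L_2(\N)$. The norm $\|\Phi f\|_{\LL_p}$, finite or not, can be computed by pairing with $h\in\LL_2\cap\LL_{p'}$. For such $h$ we have $\ip{\Phi f}h=\ip f{\Psi h}$, so Theorem \ref{carl} gives
\begin{equation}\label{test}
\|\Phi f\|_{\LL_p}\ls\sup\{|\ip fg|:g\in L_2(\N),\ \|g\|_{L_{p'}\MO^c}\le1\}.
\end{equation}

(i) Take $f=\D^*F$ in \eqref{test}, and use Theorem \ref{carl} and \eqref{feff}.

(ii) By \eqref{test} and \eqref{pair}, $\|\Phi(\psi\otimes m)\|_{\LL_p}\ls\|\psi\|_*\|m\|_p$. So $\sS\subset\HH_p^c$, and $\sD$ lies in the closure of $\sS$. Now let $f$ be any simple function with $\Phi f\in\LL_p$, and put $F_n=\chi_{K_n}\D f\in\sT$. Then $JF_n=\chi_{K_n}\Phi f\to\Phi f$ in $\LL_p$. By (i), the sequence $\Phi\D^*F_n$ is Cauchy in $\LL_p$. Its limit is $\Phi f$, because $\D^*F_n\to f$ in $L_2(\N)$. Since $\D^*F_n\in\sD$, the claim follows.

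(iii) With the same $F_n$, \eqref{adj} gives $\ip fg=\lim_n\ip{F_n}{\D g}$. Apply \eqref{feff} and Theorem \ref{carl}.

(iv) By (iii) and \eqref{LpMO}, the identity on $\sS$ extends to a bounded map $\iota:\HH_p^c\to L_p(\N)$. For $h\in\sU$ we have $\Psi h\in L_{p'}(\N)$, so $\ip{\Phi f}h=\ip{\iota f}{\Psi h}$ by continuity. Hence $\iota$ is injective.
\end{proof}

To handle the mixture spaces, we need an approximation which works for rows and columns at the same time.

\begin{lemma}\label{reg}
Let $2<q\le\infty$ and $g\in L_q\MO^{cr}$. There are $g_n\in L_q(\N)$ such that $\|g_n\|_{L_q\MO^{cr}}\ls\|g\|_{L_q\MO^{cr}}$ and $\ip f{g_n}\to\ip fg$ for all $f\in\sS$.
\end{lemma}

\begin{proof}
Put $g_n=\D^*(\chi_{K_n}\D g)$. This formula acts on coordinates, so it gives the same element in the row and the column case. The bound and the convergence follow from Theorem \ref{carl}. By \eqref{decay}, $g_n$ is an $L_q(\M)$-valued function whose norm is $O(2^{-j\epsilon}\mu(O_j)^{-1})$ on $U_j(O)$. So it belongs to $L_q(\N)$.
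\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
By Lemma \ref{dense}, each $g\in L_{p'}\MO^c$ defines a functional on $\HH_p^c$ of norm $\ls\|g\|_{L_{p'}\MO^c}$. This functional vanishes only if $g$ is constant. Conversely, by the Hahn--Banach theorem, each $\ell\in(\HH_p^c)^*$ has the form $\ell(f)=\ip{\Phi f}h$ with $\|h\|_{\LL_{p'}}=\|\ell\|$. For $f\in\sS$,
\[
\ell(f)=\lim_n\ip{\chi_{K_n}\D f}{J^*h}=\ip f{\Psi h},
\]
and $\|\Psi h\|_{L_{p'}\MO^c}\ls\|\ell\|$ by Theorem \ref{carl}. This settles the column and row cases.

A functional on $\HH_1^{cr}\subset L_1(\N)$ restricts to $\HH_1^c$ and to $\HH_1^r$. The two representing elements agree on $\sS$, so they define one element of $\BMO^{cr}$. Conversely, let $g\in\BMO^{cr}$. The elements $g_n\in\N$ of Lemma \ref{reg} define uniformly bounded functionals on $\HH_1^{cr}$. These converge on the dense subspace $\sS$ to $\ip\cdot g$, which therefore extends to $\HH_1^{cr}$ with norm $\ls\|g\|_{\BMO^{cr}}$.
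\end{proof}

\section{Atomic characterization of $H_1$}\label{s5}

\begin{definition}
An \emph{$\M^c$-atom} is an element $a\in L_1(\M;L_2^c(B))$, for some ball $B$, with integral zero and norm at most $\mu(B)^{-1/2}$. The space $\HH_1^{c,\mathrm{at}}$ consists of the sums $\sum\lambda_ja_j$ in $L_1(\N)$, with $a_j$ atoms and $\sum|\lambda_j|<\infty$. Its norm is the infimum of $\sum|\lambda_j|$. We put $\HH_1^{cr,\mathrm{at}}=\HH_1^{c,\mathrm{at}}+\HH_1^{r,\mathrm{at}}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main} (2)]
It suffices to treat $\dagger=c$. Column duality on each ball gives
\begin{equation}\label{atoms}
\sup\{|\ip ag|:a\text{ is an }\M^c\text{-atom}\}=\|g\|_{\BMO^c}.
\end{equation}
By Theorem \ref{dual}, it follows that $\|f\|_{\HH_1^c}\ls\mu(B)^{1/2}\|f\|_{L_1(\M;L_2^c(B))}$ for $f\in\sS$ vanishing off $B$. Every atom on $B$ is a limit of such functions in $L_1(\M;L_2^c(B))$, and hence also in $L_1(\N)$. So the atoms form a bounded subset of $\HH_1^c$, and $\HH_1^{c,\mathrm{at}}\subset\HH_1^c$.

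Conversely, by \eqref{atoms} and Theorem \ref{dual}, there is $c>0$ such that $\sup_a|\ell(a)|\ge c\|\ell\|$ for all $\ell\in(\HH_1^c)^*$. The set of atoms is balanced. By the Hahn--Banach theorem, its closed convex hull contains the ball of radius $c$ in $\HH_1^c$. Given $f$ in that ball, choose convex combinations of atoms $f_0,f_1,\dots$ successively so that
\[
\Big\|f-\sum_{n\le N}2^{-n}f_n\Big\|_{\HH_1^c}\le2^{-N-1}c\qquad(N\ge0).
\]
Then $f=\sum2^{-n}f_n$, and $\|f\|_{\HH_1^{c,\mathrm{at}}}\le2$.
\end{proof}

\section{Relation between $H_p$ and $L_pMO$}\label{s6}

\begin{proof}[Proof of Theorem \ref{main} (4)]
It suffices to treat $\dagger=c$. Let $2<p<\infty$ and $G\in\CC_p$. By \eqref{feff} and Lemma \ref{proj},
\[
|\ip{J^*h}G|\ls\|JJ^*h\|_{\LL_{p'}}\|G\|_{\CC_p}\ls\|h\|_{\LL_{p'}}\|G\|_{\CC_p},\qquad h\in\sU.
\]
So the formula $\ip h{JG}=\ip{J^*h}G$ defines $JG\in\LL_p$, consistently with the definition of $J$ on $L_2$, and
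\begin{equation}\label{J}
\|JG\|_{\LL_p}\ls\|G\|_{\CC_p}.
\end{equation}
Taking $h=JF$ with $F\in\sT$ shows that $J^*JG=G$. By Theorem \ref{carl}, the maps
\[
\Phi:L_p\MO^c\to\LL_p,\qquad\Psi:\LL_p\to L_p\MO^c
\]
are therefore bounded, and $\Psi\Phi=\mathrm{id}$. Hence $L_p\MO^c$ is complete, its norm is equivalent to $\|\Phi g\|_{\LL_p}$, and $\Psi\sU$ is dense in it. Now $\Psi\sU\subset L_p(\N)$, and the simple functions are dense in $L_p(\N)$. By \eqref{LpMO}, they form a dense subspace of $L_p\MO^c$. This means that $L_p\MO^c=\HH_p^c$. The same reasoning shows that $\sS$ is dense in this space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3) for $\dagger\in\{c,r\}$]
For $1<p<2$, combine part (4) with Theorem \ref{dual}. The space $\HH_p^c$ is a closed subspace of $\LL_p$, so it is reflexive. This gives the case $p>2$, and the case $p=2$ is clear.
\end{proof}

\section{Relation between $H_p$ and $L_p$}\label{s7}

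This section proves Theorem \ref{main} (5), which also implies the remaining case $\dagger=cr$ of part (3).

\begin{proof}[Proof of Theorem \ref{main} (5)]
The case $p=2$ is clear.

\textbf{Case 1:} $2<p<\infty$. By part (4) and \eqref{LpMO}, we only need to show that $L_p\MO^{cr}\subset L_p(\N)$. First let $g\in\sS$, and put
\[
d_k=\E_{k+1}g-\E_kg,\qquad G(y,t)=\sum_{|k|\le n}d_k(y)\chi_{I_k}(t).
\]
Let $B$ be a ball with $r_B\in I_l$. The cubes $Q\in\Q_l$ which meet $B$ lie in $\lambda B$, where $\lambda=2A_d$. Summing over these cubes and using the orthogonality of the $d_k$, we get
\[
\int_{\widehat B}|G|^2\,d\nu\ls\sum_Q\int_Q|g-g_Q|^2\,d\mu\le\int_{\lambda B}|g-g_{\lambda B}|^2\,d\mu.
\]
Thus $\|G\|_{\CC_p}\ls\|g\|_{L_p\MO^c}$. On the other hand, $d_k$ is constant on each cube of $\Q_{k+1}$, and such a cube has measure comparable to that of its parent. Hence, by \eqref{box},
\[
\sum_{|k|\le n}|d_k|^2\ls\sum_{|k|\le n}\E_k|d_k|^2\ls|JG|^2.
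\]
Now \eqref{J}, its row version and Lemma \ref{BG} give $\|\E_{n+1}g-\E_{-n}g\|_p\ls\|g\|_{L_p\MO^{cr}}$. In $L_p(\N)$ we have $\E_{n+1}g\to g$, because the cubes generate the Borel sets, and $\E_{-n}g\to0$, because $\mu(\X)=\infty$. Therefore
\begin{equation}\label{lower}
\|g\|_p\ls\|g\|_{L_p\MO^{cr}}.
\end{equation}
By density and \eqref{LpMO}, this holds for all $g\in L_p(\N)$.

For general $g\in L_p\MO^{cr}$, the sequence $g_n$ of Lemma \ref{reg} is bounded in $L_p(\N)$ by \eqref{lower}. Any weak limit point agrees with $g$ on $\sS$. So it equals $g$ modulo constants, and it satisfies \eqref{lower}.

\textbf{Case 2:} $1<p<2$. By Lemma \ref{dense} (iv), addition maps $\HH_p^c\oplus\HH_p^r$ boundedly into $L_p(\N)$. By Theorem \ref{dual}, its adjoint is the map $g\mapsto(g,g)$ from $L_{p'}(\N)$ to $L_{p'}\MO^c\oplus L_{p'}\MO^r$. This adjoint is bounded below by \eqref{lower}. So the addition map is onto, and the open mapping theorem gives the equivalence of norms.
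\end{proof}

\section{Interpolation}\label{s8}

It remains to prove Theorem \ref{main2}. We regard our spaces as spaces of functionals on $\sD$, which is the usual identification modulo constants. When $L_\infty(\N)$ is an endpoint, we work in $L_1(\N)+L_\infty(\N)$ instead.

Given a scale $(Z_p)_{1\le p\le\infty}$, call a triple $a<b<c$ \emph{exact} if $[Z_a,Z_c]_\theta=Z_b$, where $1/b=(1-\theta)/a+\theta/c$. Each of our scales contains $\sD$ in all its spaces, and $\sD$ is dense in $Z_p$ for $1<p<\infty$. For such scales Wolff's theorem reads as follows.

\begin{lemma}[\cite{W}]\label{wolff}
If $(a,b,c)$ and $(b,c,d)$ are exact, then so are $(a,b,d)$ and $(a,c,d)$.
\end{lemma}

We first consider the column scale, $Z_p=\HH_p^c$ for $p<\infty$ and $Z_\infty=\BMO^c$. The maps
\begin{equation}\label{retract}
\Phi:Z_p\to\LL_p\quad(1\le p<\infty),\qquad\Psi:\LL_p\to Z_p\quad(1<p\le\infty)
\end{equation}
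are bounded. The only new case is that of $\Psi$ with $p<2$, which follows from Lemmas \ref{dense} (i) and \ref{proj}. The maps do not depend on $p$, since they are determined by $\ip h{\Phi f}=\ip{\Psi h}f$ for $h\in\sU$ and by $\ip f{\Psi h}=\ip{\Phi f}h$ for $f\in\sD$. Also $\Psi\Phi=\mathrm{id}$ on $Z_p$ for $1<p<\infty$. By the retraction theorem \cite[Theorem 6.4.2]{BL}, every triple in $(1,\infty)$ is exact, and
\begin{equation}\label{real}
[Z_a,Z_c]_{\theta,\,b}=Z_b\qquad\text{for }1<a<b<c<\infty,\quad \frac1b=\frac{1-\theta}a+\frac\theta c.
\end{equation}

Both endpoints are reached by the family of Proposition \ref{fact}.

\begin{lemma}\label{end}
For the column scale and $1<p<q\le2$, the triples $(1,p,q)$ and $(q',p',\infty)$ are exact.
\end{lemma}

\begin{proof}
Let $1/p=(1-\theta)/q+\theta$, and put $A=[Z_q,Z_1]_\theta$ and $A'=[Z_{q'},Z_\infty]_\theta$. We realize both spaces on the strip $1/q\le\operatorname{Re}z\le1$, with evaluation at $1/p$. Recall that $Z_q\cap Z_1$ is dense in $A$ and that $Z_{q'}\cap Z_\infty$ is dense in $A'$ \cite[Theorem 4.2.2]{BL}.

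Interpolating $\Phi$ in \eqref{retract} gives $\|\Phi f\|_{\LL_p}\ls\|f\|_A$. As $f=\Psi\Phi f$ on $Z_q\cap Z_1$, we get $A\subset Z_p$. Interpolating $\Psi$ gives $Z_{p'}=\Psi\LL_{p'}\subset A'$.

For the reverse inclusions, let $h\in\sU$ and $F=J^*h$. Then $\|JF\|_{\LL_p}\ls\|h\|_{\LL_p}$ by Lemma \ref{proj}. With $F_z$ as in Proposition \ref{fact}, put
\[
f(z)=e^{(z-1/p)^2}\D^*F_z\in\sD.
\]
This function is entire with values in $Z_1\cap Z_q$, it vanishes at infinity in the strip, and $f(1/p)=\Psi h$. By \eqref{family}, Lemma \ref{dense} (i) and Theorem \ref{carl}, on the lines $\operatorname{Re}z=1/s$ with $s\in\{1,q\}$ we have
\[
\|f(z)\|_{Z_s}\ls\|h\|_{\LL_p},\qquad|\ip{f(z)}g|\ls\|h\|_{\LL_p}\|g\|_{Z_{s'}}.
\]
The first estimate gives $\|\Psi h\|_A\ls\|h\|_{\LL_p}$. Since $\sU$ is dense in $\LL_p$, we get $Z_p=\Psi\LL_p\subset A$.

Now let $g\in Z_{q'}\cap Z_\infty$, and let $g(z)$ be an admissible function for $A'$ with $g(1/p)=g$. The function $z\mapsto\ip{f(z)}{g(\bar z)}$ is bounded and analytic, by \eqref{pair} and the form of $F_z$. The second estimate and the three lines lemma give
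\[
|\ip h{\Phi g}|=|\ip{\Psi h}g|\ls\|h\|_{\LL_p}\|g\|_{A'}.
\]
Hence $\|\Phi g\|_{\LL_{p'}}\ls\|g\|_{A'}$. As $g=\Psi\Phi g$, we conclude that $A'\subset Z_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Besides the column and row scales, consider the scale with $Z_1=\mathcal Y$, $Z_\infty=\mathcal X$ and $Z_p=L_p(\N)$ for $1<p<\infty$. Its triples in $(1,\infty)$ are exact and satisfy \eqref{real}. It also satisfies the conclusion of Lemma \ref{end}. Indeed, for $p,q,\theta$ as in that lemma and its proof, Theorem \ref{main} (5) gives
\begin{gather*}
L_p(\N)=\HH_p^c+\HH_p^r\subset[L_q(\N),\HH_1^{cr}]_\theta\subset[L_q(\N),L_1(\N)]_\theta=L_p(\N),\\
L_{p'}(\N)=[L_{q'}(\N),L_\infty(\N)]_\theta\subset[L_{q'}(\N),\BMO^{cr}]_\theta\subset\HH_{p'}^c\cap\HH_{p'}^r=L_{p'}(\N).
\end{gather*}
By Theorem \ref{main} (5) again, this scale also covers the case $\dagger=cr$ of part (1).

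For each of the scales, we must show that $(q,p,\infty)$ is exact whenever $1\le q<p<\infty$. This is already known for $q\ge2$, so let $q<2$. For $p>2$, the triple $(q,2,p)$ is exact. If $q>1$, it lies in $(1,\infty)$. If $q=1$, we apply Lemma \ref{wolff} to $(1,\frac32,2)$ and $(\frac32,2,p)$. Next, Lemma \ref{wolff} applied to $(q,2,p)$ and $(2,p,\infty)$ shows that $(q,p,\infty)$ and $(q,2,\infty)$ are exact. Finally, for $q<p<2$ we apply it to $(q,p,2)$ and $(p,2,\infty)$. This proves all the statements on the complex method.

For the real method, choose $q<a<p<c<\infty$. We have just shown that $Z_a$ and $Z_c$ are the complex interpolation spaces of $(Z_\infty,Z_q)$ with parameters $q/a$ and $q/c$. The reiteration formula \cite[Theorem 4.7.2]{BL} and \eqref{real} give
\[
[Z_\infty,Z_q]_{q/p,\,p}=[Z_a,Z_c]_{\theta,\,p}=Z_p,\qquad\text{where }\frac1p=\frac{1-\theta}a+\frac\theta c.\qedhere
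\]
\end{proof}

\end{document}
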